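# The Sharp Kannan–Lovász–Simonovits Inequality for a Planar Convex Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the Kannan–Lovász–Simonovits isoperimetric inequality for convex bodies in the plane. The Cheeger constant of such a body is at least $1/(\sqrt3\,\sigma)$, where $\sigma^2$ is the largest eigenvalue of its covariance matrix, and equality holds only for rectangles. This follows from a stronger statement: linear functions attain the $L^1$ Poincaré constant of a planar convex body up to a factor of two. We also prove stability. The constant $1/\sqrt3$ fails for convex bodies in every higher dimension, and for log-concave measures already in the plane.

**Keywords:** convex body, Cheeger constant, KLS inequality, relative isoperimetric problem, Gini mean difference.

## 1. Introduction

Kannan, Lovász and Simonovits [1] asked how well the Cheeger constant $\psi(K)$ of a convex body $K\subset\mathbb R^n$ is controlled by its largest directional standard deviation $\sigma(K)$. The quantity at issue is
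$$c_n=\inf_{K\subset\mathbb R^n}\psi(K)\,\sigma(K).$$
Most work concerns the dependence of $c_n$ on $n$; see, for example, [2, 3, 4]. Here we ask for its exact value in a fixed dimension. We have found no such value in the literature beyond the trivial $c_1=1/\sqrt3$.

For flat cuts the answer is classical. S. G. Bobkov [5] proved $\psi\sigma\ge1/\sqrt3$ for log-concave measures on the line, and this applies to every one-dimensional projection of a convex body. It is the counterpart of the bounds of D. Hensley [6] and M. Fradelizi [7] for hyperplane sections. By H. Hadwiger's theorem [8], the cube has $\psi\sigma=1/\sqrt3$ in every dimension. The difficulty is that a curved cut may be shorter than every flat one.

In the plane, the inequality $\psi\ge2/\operatorname{diam}K$ of M. Dyer and A. Frieze [9], combined with the elementary bound $(\operatorname{diam}K)^2\le24\sigma^2$, gives $c_2\ge1/\sqrt6$. This is the best explicit planar bound known to us.

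We prove that $c_2=1/\sqrt3$ and that $c_n<1/\sqrt3$ for all $n\ge3$. Thus the plane is the last dimension in which the cube is extremal. Our results say nothing about the behavior of $c_n$ for large $n$.

Several ingredients are known. The shape of an optimal planar cut goes back to A. Cianchi [10] and to P. Sternberg and K. Zumbrun [11]; it is also central to the solution of Pólya's fence problem in [12]. Parametrizing sections by enclosed volume is standard in the study of isoperimetric profiles [11, 13]. Averaging Gini mean differences over directions was used for mean distances by Bonnet, Gusakova, Thäle and Zaporozhets [14]. The new step is to compare what an optimal cut gains by bending with what the corresponding projection gains by being asymmetric.

### 1.1. Notation and conventions

A convex body is a compact convex set with nonempty interior. We call it *smooth* if its boundary is $C^\infty$ and has positive curvature. The ratios $\sin\gamma/\gamma$ and $\tan\gamma/\gamma$ equal $1$ at $\gamma=0$.

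| notation | meaning |
|---|---|
| $X,X'$ | independent uniform points of $K$ |
| $\operatorname{Per}_K(S)$ | the perimeter of $S$ in the interior of $K$ |
| $I$ | the length of a shortest cut halving a body of area one |
| $H,Q$ | the squared chord length and the quantile function of a projection |
| $d(e),g(e)$ | the mean deviation from the median, and the Gini mean difference, of $\langle X,e\rangle$ |
| $\gamma,\tau$ | half the angle subtended by the optimal cut, and $2\gamma/I^2$ |

### 1.2. Structure of the paper

Section 2 states the results. Section 3 turns an optimal cut into a bound on one projection. Section 4 proves three one-dimensional lemmas, and Section 5 assembles the proof. Open questions are listed in Section 6. The counterexamples are constructed in Appendix A, and the eigenvalue estimate is derived in Appendix B.

## 2. Statement of the results

Write $|\cdot|$ for Lebesgue measure, and set
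$$\psi(K)=\inf_{0<|S|<|K|}\frac{\operatorname{Per}_K(S)}{\min\{|S|,|K\setminus S|\}},\qquad
m_p(K)=\max_{|e|=1}\ \min_{c\in\mathbb R}\ \bigl(\mathbb E|\langle X,e\rangle-c|^p\bigr)^{1/p},$$
where $S$ ranges over measurable subsets of $K$. Thus $\sigma(K)=m_2(K)$.

**Theorem 1.** *For every planar convex body $K$ and every $1\le p<\infty$,*
$$(p+1)^{1/p}\,\psi(K)\,m_p(K)\ \ge\ 2\,\psi(K)\,m_1(K)\ \ge\ 1. \tag{2.1}$$
*In particular,*
$$\psi(K)\ge\frac1{\sqrt3\,\sigma(K)}.$$
*The constant $(p+1)^{1/p}$ is optimal for every $p$. For $p=1$ and $p=2$, the left-hand side of (2.1) equals $1$ if and only if $K$ is a rectangle.*

**Remark 1** (linear test functions). By the coarea formula, $1/\psi(K)$ is the supremum of $\min_c\mathbb E|f(X)-c|/\mathbb E|\nabla f(X)|$ over nonconstant Lipschitz functions $f$. The supremum over linear functions is $m_1(K)$. The case $p=1$ therefore says that $m_1\le1/\psi\le2m_1$.

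**Theorem 2** (stability). *There is an absolute constant $C$ such that every planar convex body satisfies*
$$\inf_R\frac{|K\triangle R|}{|K|}\le C\sqrt{2\psi(K)m_1(K)-1},$$
*where $R$ ranges over all rectangles.*

For a probability measure with a density, define $\psi$ and $\sigma$ in the same way, weighting both volume and perimeter by the density.

**Theorem 3** (limits of the inequality). *For every $n\ge3$ there is a convex body in $\mathbb R^n$ with $\psi\sigma<1/\sqrt3$. There is also a log-concave probability measure on $\mathbb R^2$ with $\psi\sigma<1/\sqrt3$.*

Let $\mu_1(K)$ be the first positive Neumann eigenvalue of $K$, and let $j_0$ be the first positive zero of the Bessel function $J_0$.

**Corollary 4.** *Every planar convex body satisfies $\mu_1(K)\,\sigma(K)^2\ge j_0^2/12>0.48$.*

For comparison, the Payne–Weinberger inequality [15] and the diameter bound above give $\pi^2/24<0.42$.

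### Idea of the proof

Normalize the area to one. Then $\psi=2I$, and we need a direction $e$ with $d(e)\ge1/(4I)$.

If $I$ is large, averaging over directions and comparing with the disk suffices.

If $I$ is small, the optimal cut is a circular arc of small angle $2\gamma$, and $K$ lies in the wedge bounded by the radii through its endpoints. We project onto the axis of this wedge. Straightening the arc costs a factor $\sqrt{\tan\gamma/\gamma}$. However, the wedge also forces the projection to be at least as spread out as that of a tilted trapezoid. Both effects are of second order in $\gamma$, and for small $I$ the second is the larger.

## 3. Geometric reduction to a one-dimensional problem

Let $|K|=1$, and choose orthonormal coordinates $(x,y)$ with the $x$-axis along a unit vector $e$. Let $h(x)$ be the length of the section of $K$ with abscissa $x$, and let $V(x)$ be the area of $K$ to its left. The function $h$ is concave on its support, and $V'=h$.

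Define $Q$ and $H$ on $(-1,1)$ by
$$2V(Q(z))-1=z,\qquad H(z)=h(Q(z))^2.$$
Then, almost everywhere,
$$Q'(z)=\tfrac12H(z)^{-1/2},\qquad H'(z)=h'(Q(z)). \tag{3.1}$$
In particular, $H$ is positive and concave.

The variable $Y=\langle X,e\rangle$ has the law of $Q(Z)$, with $Z$ uniform on $(-1,1)$. Its median is $Q(0)$. Using (3.1) and the classical formula $\mathbb E|Y-Y'|=2\int V(1-V)\,dx$ for an independent copy $Y'$, we obtain
$$d(e):=\min_c\mathbb E|Y-c|=\frac14\int_{-1}^1\frac{1-|z|}{\sqrt{H(z)}}\,dz, \tag{3.2}$$
$$g(e):=\mathbb E|Y-Y'|=\frac14\int_{-1}^1\frac{1-z^2}{\sqrt{H(z)}}\,dz. \tag{3.3}$$

We use the following facts about a smooth planar convex body [11]; see also [10].

- The least value of $\operatorname{Per}_K(S)$ subject to $|S|=v$ is attained, and it is a concave function of $v$.
- The relative boundary of a minimizer is a single connected curve of constant curvature. Unless it is a full circle, it meets $\partial K$ orthogonally at both endpoints.

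The least perimeter is unchanged when $v$ is replaced by $1-v$. Concavity therefore gives $\psi(K)=2I$.

**Proposition 5** (reduction to a projection). *Let $K$ be a smooth planar convex body with $|K|=1$ and $I^2<2\pi$. There are a direction $e$ and an angle $\gamma\in[0,\pi/2)$ such that $\tau=2\gamma/I^2\le1$ and*
$$H(z)\le\overline H(z):=I^2\,\frac{\tan\gamma}{\gamma}\,(1+\tau z),\qquad -1<z<1. \tag{3.4}$$
*Moreover, for a suitable origin there is a point $x_0=Q(z_0)$ with $|z_0|\le I^2\gamma/3$ such that*
$$|y|\le\frac I2\cdot\frac{\sin\gamma}{\gamma}+(x-x_0)\tan\gamma\qquad\text{on }K. \tag{3.5}$$

*Proof.* Let $\Gamma$ be an optimal halving cut. It is not a full circle, because a circle enclosing area $1/2$ has squared length $2\pi$.

If $\Gamma$ is a segment, then $K$ lies in the strip of width $I$ perpendicular to it. The claims then hold with $\gamma=z_0=0$. We may therefore assume that $\Gamma$ is an arc of radius $\rho$ subtending an angle $2\gamma$, so that $I=2\gamma\rho$.

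**Step 1: the wedge.** By orthogonality, the tangents to $\partial K$ at the endpoints of $\Gamma$ pass through the center of the arc. The arc lies on one side of each tangent, so $2\gamma\le\pi$. In the case of equality the two tangents would coincide, contrary to strict convexity.

Place the origin at the center of the arc, and direct $e$ toward its midpoint. Then
$$K\subset W=\{|y|\le x\tan\gamma\}.$$
This is (3.5) with $x_0=\rho\cos\gamma$.

The circle of radius $\rho$ meets $W$ exactly in $\Gamma$. Hence the part of $K$ inside this circle has area $1/2$. That part lies in a sector of area $\gamma\rho^2$, so
$$\tau=\frac1{2\gamma\rho^2}\le1.$$

**Step 2: the chord of the arc.** The section of $K$ at $x_0$ joins the endpoints of $\Gamma$, so $h(x_0)=2\rho\sin\gamma$.

By convexity, the circular segment between this chord and $\Gamma$ lies in $K$. The part of $K$ inside the circle is the union of this segment and $K\cap\{x<x_0\}$. Therefore
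$$z_0=2V(x_0)-1=-2\rho^2(\gamma-\sin\gamma\cos\gamma).$$
Since $\gamma-\sin\gamma\cos\gamma\le\frac23\gamma^3$, we have $|z_0|\le I^2\gamma/3$.

**Step 3: the tangent line of $H$.** We have $h(x)\le2x\tan\gamma$, with equality at $x_0$. By concavity, $h'\ge2\tan\gamma$ to the left of $x_0$ and $h'\le2\tan\gamma$ to its right. It follows from (3.1) that
$$H(z)\le H(z_0)+2(z-z_0)\tan\gamma.$$
By Step 2,
$$H(z_0)-2z_0\tan\gamma=4\rho^2\sin^2\gamma+4\rho^2(\gamma\tan\gamma-\sin^2\gamma)=I^2\,\frac{\tan\gamma}\gamma.$$
Finally, $2\tan\gamma=\tau I^2\tan\gamma/\gamma$. This proves (3.4). ∎

## 4. One-dimensional comparison

Lemmas 6 and 8 use only that $H$ is positive and concave. They apply to every direction of every planar convex body of area one.

**Lemma 6** (median deviation and Gini mean difference). *We have $d(e)\ge\frac57\,g(e)$.*

*Proof.* By concavity, $H(z)/(1-z)$ is nondecreasing on $[0,1)$. Hence $w(z)=\sqrt{(1-z)/H(z)}$ is nonincreasing there. Since $2-5z$ changes sign from positive to negative at $2/5$,
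$$\int_0^1\frac{(1-z)-\frac57(1-z^2)}{\sqrt{H(z)}}\,dz
=\frac17\int_0^1(2-5z)\sqrt{1-z}\;w(z)\,dz
\ge\frac{w(2/5)}7\int_0^1(2-5z)\sqrt{1-z}\,dz.$$
The last integral equals $2\cdot\frac23-5\cdot\frac4{15}=0$. Apply the same argument to $H(-z)$, add the two inequalities, and use (3.2) and (3.3). ∎

**Lemma 7** (tilt outweighs bending). *Let $0\le\tau\le1$ and $0\le\gamma\le7\tau/12$, and set*
$$G(\tau)=\int_{-1}^1\frac{1-|z|}{\sqrt{1+\tau z}}\,dz.$$
*Then*
$$G(\tau)^2\ge\frac{\tan\gamma}{\gamma}\Bigl(1+\frac{\tau^2}{100}\Bigr).$$

*Proof.* The even part of $(1+t)^{-1/2}$ is $1+\frac38t^2+\frac{35}{128}t^4+\cdots$, and all its coefficients are positive. The integrals of $1$, $z^2$ and $z^4$ against $1-|z|$ are $1$, $\frac16$ and $\frac1{15}$. Thus
$$G(\tau)\ge1+\frac{\tau^2}{16}+\frac{7\tau^4}{384},\qquad G(\tau)^2\ge1+\frac{\tau^2}8+\frac{7\tau^4}{192}.$$

The Taylor coefficients of the tangent are nonnegative, so $(\tan\gamma-\gamma-\gamma^3/3)/\gamma^5$ is increasing on $(0,\pi/2)$. At $\gamma=7/12$ it is less than $1/6$, because there
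$$\tan\gamma<0.66<\gamma+\gamma^3/3+\gamma^5/6.$$
Consequently,
$$\frac{\tan\gamma}\gamma\le1+\frac{\gamma^2}3+\frac{\gamma^4}6\le1+\frac{49\tau^2}{432}+\frac{\tau^4}{50}<1.14.$$
Since $7/192>1/50$, subtraction gives
$$G(\tau)^2-\frac{\tan\gamma}\gamma\ge\frac{5\tau^2}{432}\ge1.14\cdot\frac{\tau^2}{100},$$
and the lemma follows. ∎

**Lemma 8** (higher moments). *For every $p\ge1$ and $c\in\mathbb R$,*
$$\mathbb E|Y-c|^p\ge\frac{(2d(e))^p}{p+1}.$$

*Proof.* Write $d=d(e)$, and for $0\le z<1$ set $s(z)=\frac12(Q(z)-Q(-z))$. Convexity of $t\mapsto|t|^p$ gives
$$\mathbb E|Y-c|^p=\frac12\int_0^1\bigl(|Q(z)-c|^p+|c-Q(-z)|^p\bigr)\,dz\ge\int_0^1s(z)^p\,dz.$$

The function $H^{-1/2}$ is convex. Hence $s'(z)=\frac14\bigl(H(z)^{-1/2}+H(-z)^{-1/2}\bigr)$ is nondecreasing, and $s$ is convex. Also $s(0)=0$ and $\int_0^1s=d$.

Thus $s(z)-2dz$ is convex, vanishes at zero and has integral zero. There is therefore $z_1\in(0,1)$ such that it is nonpositive on $[0,z_1]$ and nonnegative on $[z_1,1)$. It follows that
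$$s(z)^p-(2dz)^p\ge p(2dz)^{p-1}\bigl(s(z)-2dz\bigr)\ge p(2dz_1)^{p-1}\bigl(s(z)-2dz\bigr).$$
Integrating gives $\int_0^1s^p\ge(2d)^p/(p+1)$. ∎

## 5. Completion of the proof

*Proof of Theorems 1 and 2.* All the statements are invariant under scaling, so let $|K|=1$. The first inequality in (2.1) is Lemma 8, applied in a direction attaining $m_1$.

In Steps 1–3 we assume that $K$ is smooth. Then $2\psi m_1=4Im_1$.

**Step 1: long cuts.** Suppose that $I^2\ge7/6$. By Blaschke's theorem [16], the disk minimizes the mean distance among convex bodies of given area:
$$\mathbb E|X-X'|\ge\frac{128}{45\pi^{3/2}}.$$
The average of $|\langle v,e\rangle|$ over unit vectors $e$ is $2|v|/\pi$. Hence $g(e)\ge256/(45\pi^{5/2})$ for some $e$. Lemma 6 now gives
$$4Im_1\ge4\sqrt{\frac76}\cdot\frac57\cdot\frac{256}{45\pi^{5/2}}>1.003. \tag{5.1}$$

**Step 2: short cuts.** Suppose that $I^2<7/6$, and take $e,\gamma,\tau$ from Proposition 5. Then $\gamma=\tau I^2/2\le7\tau/12$.

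Let $\overline d$ be the right-hand side of (3.2) with $H$ replaced by $\overline H$. By (3.4) and Lemma 7,
$$4Im_1\ge4Id(e)\ge4I\overline d=\sqrt{\frac\gamma{\tan\gamma}}\;G(\tau)\ge\sqrt{1+\frac{\tau^2}{100}}. \tag{5.2}$$
Together with (5.1), this proves (2.1) for smooth bodies.

**Step 3: stability.** Suppose that $4Im_1\le1+\delta$, where $0<\delta\le10^{-3}$. Below, $C_1,C_2,C_3$ are absolute constants.

By (5.1) we are in the situation of Step 2, and (5.2) gives $\tau\le15\sqrt\delta<1/2$. Hence $\overline H=I^2(1+O(\sqrt\delta))$ uniformly on $(-1,1)$. Set
$$D(z)=\frac12\int_0^z\bigl(H^{-1/2}-\overline H^{\,-1/2}\bigr)\,dt.$$
The integrand is nonnegative, so $|D|$ is nondecreasing as $z$ moves away from zero in either direction. By (3.2) and (5.2),
$$\int_{-1}^1|D(z)|\,dz=2\bigl(d(e)-\overline d\bigr)\le\frac\delta{2I}.$$
Therefore $|D(z)|\le\sqrt\delta/(2I)$ for $|z|\le1-\sqrt\delta$. For these $z$, (3.1) gives
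$$|Q(z)-Q(0)|\le\ell:=\frac{1+C_1\sqrt\delta}{2I}.$$

The slab $\{|x-Q(0)|\le\ell\}$ thus contains all of $K$ except a set of area at most $\sqrt\delta$. It also contains the line $x=x_0$, since $|z_0|<1/4$. As $\tan\gamma\le2\gamma=\tau I^2$, (3.5) shows that the points of $K$ in this slab satisfy
$$|y|\le\frac I2+2\ell\tan\gamma\le\frac I2\bigl(1+C_2\sqrt\delta\bigr).$$
We have found a rectangle $R$ with $|R|\le1+C_3\sqrt\delta$ and $|K\setminus R|\le\sqrt\delta$. Hence
$$|K\triangle R|=|R|-1+2|K\setminus R|\le(C_3+2)\sqrt\delta.$$

**Step 4: removal of smoothness.** For an arbitrary $K$, choose smooth convex bodies $K_j\subset K$ converging to $K$ in the Hausdorff metric. Their uniform measures converge in total variation and have uniformly bounded supports. Thus $m_1(K_j)\to m_1(K)$.

For every measurable $S\subset K$,
$$\operatorname{Per}_{K_j}(S\cap K_j)\le\operatorname{Per}_K(S),$$
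and the areas of $S\cap K_j$ and $K_j\setminus S$ converge to those of $S$ and $K\setminus S$. Hence $\limsup_j\psi(K_j)\le\psi(K)$, and (2.1) passes to the limit.

If $2\psi(K)m_1(K)-1<\delta\le10^{-3}$, Step 3 applies to the rescaled $K_j$ for all large $j$. Letting $j\to\infty$, and then decreasing $\delta$ to $2\psi(K)m_1(K)-1$, proves Theorem 2 in this range. In the remaining range, $\inf_R|K\triangle R|\le|K|$ suffices after enlarging $C$.

**Step 5: equality and sharpness.** If the left-hand side of (2.1) equals $1$, then $2\psi m_1=1$. By Theorem 2, $K$ is a limit in measure of rectangles. Convergence in measure of convex bodies to a convex body implies Hausdorff convergence, so $K$ is a rectangle.

Conversely, let $K$ be a rectangle with sides $a\ge b$. The cut through the midpoints of its long sides gives $\psi\le2/a$, while $\sigma=a/\sqrt{12}$. Thus $\sqrt3\,\psi\sigma\le1$, and (2.1) forces equality for both $p=1$ and $p=2$.

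Finally, $m_p\to\frac a2(p+1)^{-1/p}$ as $b\to0$. Hence no constant in (2.1) can be improved. ∎

## 6. Conclusion

In the plane, the sharp bound for flat cuts remains valid for arbitrary cuts, and rectangles are the only extremal bodies. Theorem 3 shows that both the dimension and the uniformity of the measure are needed. In its examples, a second factor cancels the tilt of the projection while the gain from bending remains.

Three questions are left open.

First, we do not know the value of $c_3$, or the best constant for planar log-concave measures.

Second, the bodies in Appendix A are not centrally symmetric. We do not know whether the cube is extremal among centrally symmetric bodies in $\mathbb R^3$.

Third, we do not claim that Corollary 4 is sharp. Rectangles have $\mu_1\sigma^2=\pi^2/12$, while the equilateral triangle has the smaller value $2\pi^2/27$. The planar infimum thus lies in $[j_0^2/12,\,2\pi^2/27]$, and the triangle is a natural candidate for the minimizer.

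## Appendix A. Proof of Theorem 3

Throughout, $b=9/10$ and $\kappa>0$ is small.

### A.1. Convex bodies in dimension at least three

Consider the polytope
$$K_\kappa=\{|x|\le1,\ |y|\le b(1+\kappa x),\ |z|\le b(1-\kappa x)\}.$$
Bodies with two oppositely tapering widths were used by E. Shen [17] as counterexamples to a mean-distance inequality.

The section at $x$ has area $4b^2(1-\kappa^2x^2)$, so $|K_\kappa|=8b^2(1-\kappa^2/3)$. The covariance matrix is diagonal by symmetry, and the variances of $y$ and $z$ tend to $b^2/3<1/3$. For small $\kappa$, therefore, the largest variance is that of $x$:
$$\sigma^2=\frac{1/3-\kappa^2/5}{1-\kappa^2/3}=\frac13\Bigl(1-\frac{4\kappa^2}{15}+O(\kappa^4)\Bigr).$$

Cut $K_\kappa$ by the saddle $x=\frac\kappa2(z^2-y^2)$. The isometry $(x,y,z)\mapsto(-x,z,y)$ preserves $K_\kappa$ and exchanges the two parts, so they have equal volume.

The projection of the cut onto the $(y,z)$-plane is the square $[-b,b]^2$ with its sides moved inward. At coordinate $t$ along a side, the displacement is $\frac12b\kappa^2(b^2-t^2)+O(\kappa^4)$. The four sides together remove area $\frac83b^4\kappa^2+O(\kappa^4)$.

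The area element of the saddle is $1+\frac12\kappa^2(y^2+z^2)+O(\kappa^4)$, which adds $\frac43b^4\kappa^2+O(\kappa^4)$. The cut thus has area
$$4b^2\Bigl(1-\frac{b^2\kappa^2}3+O(\kappa^4)\Bigr).$$
Dividing by $|K_\kappa|/2$ gives $\psi\le1+\frac13(1-b^2)\kappa^2+O(\kappa^4)$. Hence
$$3\psi^2\sigma^2\le1+\Bigl(\frac{2(1-b^2)}3-\frac4{15}\Bigr)\kappa^2+O(\kappa^4)=1-\frac7{50}\kappa^2+O(\kappa^4)<1.$$

For $n>3$, take $K_\kappa\times[-\frac12,\frac12]^{n-3}$. This leaves $\sigma$ unchanged and does not increase $\psi$.

### A.2. A planar log-concave measure

Put the weight $e^{-\kappa x}$ on the trapezoid $\{|x|\le1,\ |y|\le b(1+\kappa x)\}$. Its projection onto the $x$-axis has density
$$2b(1+\kappa x)e^{-\kappa x}=2b\bigl(1-\tfrac12\kappa^2x^2+O(\kappa^3)\bigr).$$
The total mass is $4b(1-\kappa^2/6+O(\kappa^3))$, and the line $x=0$ halves it up to an error $O(\kappa^3)$. As before, the covariance matrix of the normalized measure is diagonal, and the variance of $x$ is the larger one:
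$$\sigma^2=\frac13\Bigl(1-\frac{2\kappa^2}{15}+O(\kappa^3)\Bigr).$$

Set $f(y)=\frac\kappa2(b^2/3-y^2)$, so that $\int_{-b}^bf=0$. Between the line $x=0$ and the curve $x=f(y)$, the weight is $1+O(\kappa^2)$. In the same region, the sides of the trapezoid are within $O(\kappa^2)$ of $y=\pm b$. The signed mass between the line and the curve is therefore $O(\kappa^3)$, and a horizontal shift of size $O(\kappa^3)$ makes the curve halve the mass exactly.

The shifted curve ends at $|y|=b(1-b^2\kappa^2/3)+O(\kappa^4)$. Its weighted length is
$$\int_{-b}^b\Bigl(1-\kappa f+\tfrac12f'^2\Bigr)dy-\frac{2b^3\kappa^2}3+O(\kappa^3)=2b\Bigl(1-\frac{b^2\kappa^2}6+O(\kappa^3)\Bigr).$$
Thus $\psi\le1+\frac16(1-b^2)\kappa^2+O(\kappa^3)$, and
$$3\psi^2\sigma^2\le1-\frac7{100}\kappa^2+O(\kappa^3)<1.$$
This completes the proof of Theorem 3. ∎

## Appendix B. Proof of Corollary 4

For any planar convex body, the square of the least relative perimeter is a concave function of the enclosed area [13, 18]. At area $|K|/2$, the least perimeter is at least $\psi|K|/2$. Hence
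$$\operatorname{Per}_K(S)^2\ge\tfrac12\psi^2|K|\,|S|\qquad\text{whenever }|S|\le|K|/2.$$

Brandolini, Chiacchio and Trombetti [19] proved the following for a bounded planar Lipschitz domain $K$. If $\operatorname{Per}_K(S)^2\ge\lambda|S|$ whenever $|S|\le|K|/2$, then $\mu_1(K)\ge j_0^2\lambda/(2|K|)$.

Taking $\lambda=\psi^2|K|/2$ and applying Theorem 1, we obtain
$$\mu_1(K)\ge\frac{j_0^2}4\,\psi(K)^2\ge\frac{j_0^2}{12\,\sigma(K)^2}.$$
∎

## References

[1] R. Kannan, L. Lovász, M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. *Discrete Comput. Geom.* 13 (1995), 541–559.

[2] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013), 532–569.

[3] Y. Chen. An almost constant lower bound of the isoperimetric coefficient in the KLS conjecture. *Geom. Funct. Anal.* 31 (2021), 34–61.

[4] B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica* (2023), Paper No. 4.

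[5] S. G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.* 27 (1999), 1903–1921.

[6] D. Hensley. Slicing convex bodies: bounds for slice area in terms of the body's covariance. *Proc. Amer. Math. Soc.* 79 (1980), 619–625.

[7] M. Fradelizi. Hyperplane sections of convex bodies in isotropic position. *Beiträge Algebra Geom.* 40 (1999), 163–183.

[8] H. Hadwiger. Gitterperiodische Punktmengen und Isoperimetrie. *Monatsh. Math.* 76 (1972), 410–418.

[9] M. Dyer, A. Frieze. Computing the volume of convex bodies: a case where randomness provably helps. *Proc. Sympos. Appl. Math.* 44 (1991), 123–169.

[10] A. Cianchi. On relative isoperimetric inequalities in the plane. *Boll. Un. Mat. Ital. B* (7) 3 (1989), 289–325.

[11] P. Sternberg, K. Zumbrun. On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint. *Comm. Anal. Geom.* 7 (1999), 199–220.

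[12] L. Esposito, V. Ferone, B. Kawohl, C. Nitsch, C. Trombetti. The longest shortest fence and sharp Poincaré–Sobolev inequalities. *Arch. Ration. Mech. Anal.* 206 (2012), 821–851.

[13] E. Kuwert. Note on the isoperimetric profile of a convex body. In *Geometric Analysis and Nonlinear Partial Differential Equations*, Springer, 2003, 195–200.

[14] G. Bonnet, A. Gusakova, C. Thäle, D. Zaporozhets. Sharp inequalities for the mean distance of random points in convex bodies. *Adv. Math.* 386 (2021), 107813.

[15] L. E. Payne, H. F. Weinberger. An optimal Poincaré inequality for convex domains. *Arch. Rational Mech. Anal.* 5 (1960), 286–292.

[16] W. Blaschke. Eine isoperimetrische Eigenschaft des Kreises. *Math. Z.* 1 (1918), 52–57.

[17] E. Shen. The Zaporozhets–Tarasov conjecture on mean distances. arXiv:2608.06470 (2026).

[18] M. Ritoré, E. Vernadakis. Isoperimetric inequalities in Euclidean convex bodies. *Trans. Amer. Math. Soc.* 367 (2015), 4983–5014.

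[19] B. Brandolini, F. Chiacchio, C. Trombetti. Optimal lower bounds for eigenvalues of linear and nonlinear Neumann problems. *Proc. Roy. Soc. Edinburgh Sect. A* 145 (2015), 31–45.
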